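\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Prob}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\Bes}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\on}{\text{ on }}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Second-order asymptotics of the persistence exponents of integrated fractional Brownian motion and the Riemann-Liouville process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove the conjecture of Molchan and Khokhlov that integrated fractional Brownian motion has persistence exponent $\theta_I(H)=H(1-H)$. We show that $\theta_I(H)>\theta_I(1-H)$ for every $H<1/2$, and that the second terms of $\theta_I$ at the two endpoints are negative multiples of $H^{5/2}$ and $(1-H)^{3/2}$. For the Riemann-Liouville process, we prove that the exponent is $(\pi H)^{-2}(1-(\alpha_1+o(1))H^{2/3})$ as $H\to0$, where $-\alpha_1$ is the largest zero of the Airy function.
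\end{abstract}

\section{Introduction and main results}

A persistence problem asks how unlikely it is that a stochastic process remains below a barrier for a long time. For many self-similar processes $X$, the answer is a power law,
\[
\Prob(X<1\on[0,T])=T^{-\theta+o(1)},\qquad T\to\infty,
\]
and $\theta$ is called the \emph{persistence exponent}. Few exponents are known without a Markov structure; see the surveys \cite{AS,BMS}. We study two Gaussian families whose exponents are known only at isolated parameter values.

Let $B^H$ be a fractional Brownian motion (FBM) with Hurst parameter $H\in(0,1)$. Its exponent is $1-H$ \cite{M99}. Let $\theta_I(H)$ be the exponent of the integrated FBM
\[
I^H_t:=\int_0^tB^H_s\dd s,\qquad t\ge0.
\]
Sinai \cite{Sinai} proved $\theta_I(1/2)=1/4$, and Molchan and Khokhlov \cite{MK} conjectured that
\begin{equation}\label{eq:conj}
\theta_I(H)=H(1-H).
\end{equation}
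Put $h:=\min(H,1-H)$. Molchan showed that $h/2\le\theta_I(H)\le h$, and that $\theta_I(H)\ge\theta_I(1-H)$ for $H<1/2$; see \cite{M18}. Aurzada and Kilian \cite{AK} proved $\theta_I(H)/h\to1$ as $h\to0$, which agrees with \eqref{eq:conj}. More recently, Molchan \cite{M25} argued against \eqref{eq:conj} by means of a spectral symmetry of fractionally integrated FBM. That argument \cite[Consequence~1.4]{M25} assumes that the exponent decreases strictly in the order of integration, whereas weak monotonicity is what is proved there.

Our first result disproves \eqref{eq:conj} unconditionally and gives the second term at both endpoints.

\begin{theorem}\label{thm:I}
\begin{itemize}
\item[(a)] There are constants $0<c_1\le c_0<\infty$ such that
\begin{align*}
\theta_I(H)&=H-(c_0+o(1))\,H^{5/2},&&H\to0,\\
\theta_I(H)&=(1-H)-(c_1+o(1))\,(1-H)^{3/2},&&H\to1.
\end{align*}
\item[(b)] For every $H\in(0,1/2)$, we have $\theta_I(H)>\theta_I(1-H)$.
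\item[(c)] If $H$ is sufficiently close to $0$, $1/2$ or $1$, then $\theta_I(H)>H(1-H)$ for $H<1/2$ and $\theta_I(H)<H(1-H)$ for $H>1/2$.
\end{itemize}
\end{theorem}

The constants are expressed through a three-dimensional Bessel process in \eqref{eq:constants}. By (b), formula \eqref{eq:conj} fails for at least one of $H$ and $1-H$ whenever $H\ne1/2$. We do not prove that the inequalities in (c) extend to all $H\neq1/2$, and the exact value of $\theta_I(H)$ remains unknown.

The second family consists of the Riemann-Liouville processes
\[
R^H_t:=\int_0^t(t-s)^{H-1/2}\dd B_s,\qquad t\ge0,
\]
where $B$ is a Brownian motion and $H>0$. We write $\theta_R(H)$ for their exponents. For small $H$, the bounds $cH^{-1}\le\theta_R(H)\le14^2H^{-2}$ were given in \cite{AK}. The lower bound was raised to $cH^{-2}/\ln(1/H)$ in \cite[Statement~1.5]{M25}. We find the order, the constant and the next term. Let $-\alpha_1=-2.338\ldots$ be the largest zero of the Airy function $\Ai$.

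\begin{theorem}\label{thm:R}
As $H\to0$,
\[
\theta_R(H)=\frac1{\pi^2H^2}-\frac{\alpha_1+o(1)}{\pi^2H^{4/3}}.
\]
\end{theorem}

The rest of this section describes the method and the tools. Theorem~\ref{thm:I} is proved in Section~\ref{sec:I} and Theorem~\ref{thm:R} in Section~\ref{sec:R}.

\subsection*{Reduction to stationary processes; ideas of the proofs}

All Gaussian processes below are centered and continuous. By Slepian's lemma, the probability of staying above a level does not decrease if the covariances are increased and the variances are kept. In particular, if all covariances are nonnegative, such events on different index sets are positively correlated. For a Gaussian stationary process (GSP) $Z$ with unit variance and correlation function $A\ge0$, we can therefore define, by subadditivity,
\[
\Lambda_A(T,u):=-\ln\Prob(Z>u\on[0,T]),\qquad
\theta(A):=\lim_{T\to\infty}\frac{\Lambda_A(T,0)}T,
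\]
and the limit is an infimum. Note that $\theta(A(p\,\cdot))=p\,\theta(A)$ for $p>0$.

The Lamperti transform of a $\kappa$-self-similar process $X$ is the stationary process $e^{-\kappa\tau}X_{e^\tau}$. The transforms of $B^H$, $I^H$ and $R^H$ have nonnegative correlations and exponents $1-H$, $\theta_I(H)$ and $\theta_R(H)$; see \cite[Theorem~1]{M08} and \cite{AK}.

We also use the shift inequality \cite[Proposition~1.6]{AD}. If $f$ belongs to the reproducing kernel Hilbert space $\mathcal H$ of $Z$ and $\Prob(Z\in S)>0$, then
\begin{equation}\label{eq:shift}
\Big|\sqrt{-\ln\Prob(Z+f\in S)}-\sqrt{-\ln\Prob(Z\in S)}\Big|\le\|f\|_{\mathcal H}/\sqrt2.
\end{equation}

For Theorem~\ref{thm:I}(a), we write the rescaled transforms of $I^H$ and $B^{1-h}$ as moving averages, on the time scale $h$, of one Ornstein-Uhlenbeck process. Averaging acts like a displacement of the barrier of order $\sqrt h$. This resembles the continuity correction for sampled Brownian motion \cite{BGK} and its description by a Bessel process \cite{AGP}; see \cite{MBE} for persistence under sampling. We need an error that is small relative to the \emph{difference} of the two averaging kernels. We obtain it by exchanging the kernels one short window at a time, as in Lindeberg's method.

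Theorem~\ref{thm:R} reflects entropic repulsion, as in \cite{BDG}: the process is pushed away from the barrier by the height of its local maxima. An upper bound through a shift by the expected maximum appears in \cite{M25}. We locate the maxima by comparison with a branching random walk with decreasing variances. Corrections of order $T^{1/3}$ for such models on a finite horizon $T$ were found in \cite{FZ}, and their Airy constant in \cite{MZ,Mallein,NRR}. We prove directly the version that we need.

Parts (b) and (c) of Theorem~\ref{thm:I} use a form of Slepian's lemma in which the correlations are compared on a bounded interval only. It is a quantitative variant of the block argument behind the continuity theorem in \cite{DM}. For $K\ge1$, let $\mathcal C_K$ be the set of correlation functions with
\[
(1-K\tau)_+\le A(\tau)\le Ke^{-\tau/K},\qquad\tau\ge0.
\]
Constants $c,C$ may change from line to line.

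\begin{lemma}\label{lem:slepian}
There is $C=C(K)$ such that the following holds for $A,A'\in\mathcal C_K$.
\begin{itemize}
\item[(a)] If $T\ge1$ and $|u|\le1/T$, then $\Lambda_A(T,0)\le CT$ and $|\Lambda_A(T,u)-\Lambda_A(T,0)|\le C$.
\item[(b)] If $A'\le A$ on $[0,S]$ and $C\le S\le T\le S^{10}$, then
\[
T\theta(A)\le\Lambda_A(T,0)\le T\theta(A')+CS.
\]
In particular, $\theta(A)\le\theta(A')+CS^{-9}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) On $[0,1/(2K)]$ we have $A(\tau)\ge e^{-2K\tau}$, so Slepian's lemma and subadditivity give the first bound. The function $f(t):=2K\int_0^TA(t-s)\dd s$ satisfies $f\ge1$ on $[0,T]$ and $\|f\|_{\mathcal H}^2\le CT$. The second bound follows from \eqref{eq:shift} applied to $-uf$.

(b) Put $\eps:=2Ke^{-S/K}$ and $J_i:=i(T+S)+[0,T]$ for $0\le i<n$. Let $Z^i$ be independent GSPs with correlation $A$, and let $(\zeta_i)$ be an independent Gaussian vector with covariances $2^{-|i-j|}$. Within a block, $A'\le\max(A,\eps)\le(1-\eps)A+\eps$. Between $J_i$ and $J_j$, we have $A'\le\eps2^{-|i-j|}$. Comparing with the process that equals $\sqrt{1-\eps}\,Z^i+\sqrt\eps\,\zeta_i$ on $J_i$, we get
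\[
e^{-\Lambda_{A'}(n(T+S),0)}\le\E\prod_iG(\zeta_i),
\]
where $G(z):=\Prob(\sqrt{1-\eps}\,Z^0+\sqrt\eps z>0\on[0,T])$.

The covariance matrix of $(\zeta_i)$ has its spectrum in $[1/3,3]$. So the density of $(\zeta_i)$ is at most $3^n$ times that of $n$ independent copies of $\sqrt3\zeta_0$. For large $S$, we have $T\sqrt{3\eps/(1-\eps)}\le1/T$. Letting $n\to\infty$ and using (a), we obtain
\[
e^{-(T+S)\theta(A')}\le3e^{-\Lambda_A(T,-1/T)}+3\Prob(\zeta_0>T)\le Ce^{-\Lambda_A(T,0)}.
\]
Since $\theta(A')\le C$, the claim follows.
\end{proof}

\section{Proofs for integrated FBM}\label{sec:I}

The Lamperti transform of $I^H$ has the correlation function \cite[Lemma~2]{M08}
\begin{align}
\rho_H(\tau)&=\frac{2(1+H)\cosh(H\tau)-\cosh((1+H)\tau)+\frac12(2\sinh\frac\tau2)^{2+2H}}{1+2H}\label{eq:rho}\\
&=\frac{1+H}{1+2H}e^{-H\tau}-\frac{e^{-(1+H)\tau}}{2(1+2H)}+\sum_{k\ge2}b_ke^{-(k-1-H)\tau},\qquad\tau\ge0,\label{eq:series}
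\end{align}
where $b_k:=(-1)^k\binom{2+2H}k/(2+4H)=O(k^{-3-2H})$. We have $b_2=(1+H)/2$ and $b_3=-H(1+H)/3$, and $b_k$ has the sign of $2H-1$ for $k\ge4$. Put
\[
\omega_H(\tau):=e^{-H\tau}(1-e^{-\tau})^2.
\]
The first lemma sharpens the inequality $\rho_{1-H}\ge\rho_H$ of \cite[Proposition~2]{M18}.

\begin{lemma}\label{lem:gap}
For $H\in(0,1/2)$, we have $\rho_{1-H}-\rho_H\ge\frac3{32}H(1-2H)\,\omega_H$.
\end{lemma}

\begin{proof}
By \eqref{eq:series}, $\rho_{1-H}(\tau)-\rho_H(\tau)=\sum_\lambda D_\lambda x^\lambda$ with $x=e^{-\tau}$, where
\begin{align*}
D_H&=\frac{H(1-2H)}{2(1+2H)}>0,&D_{1+H}&=\frac1{2(1+2H)}-\frac{(1-H)(2-H)}3<0,\\
D_{1-H}&=\frac{(1-H)(1-2H)}{2(3-2H)}>0,&D_{2-H}&=\frac{H(1+H)}3-\frac1{2(3-2H)}<0.
\end{align*}
The signs on the right follow from $(1+2H)(1-H)>1$ and $H(3-2H)<1$. All other exponents $\lambda$ exceed $2$ and have $D_\lambda>0$.

Both correlation functions have value $1$ and derivative $0$ at the origin, so $\sum D_\lambda=\sum\lambda D_\lambda=0$. We may thus subtract from $x^\lambda$ the affine function of $\lambda$ that agrees with it at $\lambda=1$ and $\lambda=2$. By convexity, every term of the resulting sum is nonnegative. The term with $\lambda=H$ equals
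\[
D_H\big(x^H-(2-H)x+(1-H)x^2\big)=D_Hx^H(1-H)(2-H)\int_x^1\frac{1-y}{y^H}\dd y,
\]
which is at least $\frac38D_Hx^H(1-x)^2$.
\end{proof}

The next three lemmas concern moving averages. Fix $K\ge1$. In these lemmas, constants depend only on $K$ and on their subscripts. Let $\mathcal G_K$ be the set of signed measures $g$ on $[0,\infty)$ with total mass $1$ and $\int e^{s/2}|g|(\mathrm ds)\le K$. We write
\[
\|g\|:=\int e^{s/4}|g|(\mathrm ds),\qquad(g*f)(t):=\int f(t-s)\,g(\mathrm ds).
\]
Let $(\Bes_t)_{t\in\R}$ be the modulus of a two-sided Brownian motion in $\R^3$ that vanishes at time $0$, and define
\[
\beta(g):=\E\min_{t\in\R}(g*\Bes)(t).
\]

\begin{lemma}\label{lem:bessel}
There are random variables $\Xi,\Sigma\ge0$ with $\E[\Xi(1+\Sigma)^{1/10}]<\infty$ such that, for all $g,g'\in\mathcal G_K$,
\begin{align*}
|(g*\Bes)(t)-(g'*\Bes)(t)|&\le\|g-g'\|\,\Xi\,(1+|t|)^{1/10},&&t\in\R,\\
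(g*\Bes)(t)&>(g*\Bes)(0),&&|t|>\Sigma.
\end{align*}
On $\mathcal G_K$, the function $\beta$ is finite, concave, and Lipschitz for $\|\cdot\|$.
\end{lemma}

\begin{proof}
Let $\Xi$ be the supremum of $|\Bes_{t-s}-\Bes_t|e^{-s/4}(1+|t|)^{-1/10}$ over $t\in\R$ and $s\ge0$. The oscillations of $\Bes$ on unit intervals have uniformly Gaussian tails, so $\Xi$ has all moments. The first inequality holds because $g-g'$ has mass $0$. Likewise, $|(g*\Bes)(t)-\Bes_t|\le K\Xi(1+|t|)^{1/10}$, so the second holds with
\[
\Sigma:=\sup\{|t|:\Bes_t\le2K\Xi(1+|t|)^{1/10}\}.
\]
Since $\Prob(\inf_{t\ge n}\Bes_t\le u)\le u\,\E[1/\Bes_n]\le u/\sqrt n$, we have for $n\ge1$
\[
\Prob(\Sigma>n)\le\Prob(\Xi>n^{1/10})+\sum_{j\ge0}\Prob\Big(\inf_{|t|\ge2^jn}\Bes_t\le C(2^jn)^{1/5}\Big)\le Cn^{-3/10}.
\]
Thus $\E\Sigma^{1/5}<\infty$, and the Cauchy-Schwarz inequality gives the moment bound. All minima are attained in $[-\Sigma,\Sigma]$, so $\beta$ is Lipschitz, with $\beta(\delta_0)=0$. It is concave as an expected minimum of linear functions.
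\end{proof}

Let $(O_t)_{t\in\R}$ be the Ornstein-Uhlenbeck process with covariance $e^{-|t|}$, and let $(P_t)$ be its semigroup. We write $\|\cdot\|_p$ for the $L^p$ norm of the standard normal law. For small $h>0$, put
\[
X^g_t:=\int O_{t-hs}\,g(\mathrm ds),\qquad L:=h^{-1/10},\qquad d:=hL,\qquad r:=h^{2/5}.
\]
For an interval $J$, let $G(J)$ be the event that $|O_s-O_t|\le r$ for all $s,t\in J$ with $|s-t|\le d$. Since $r^2/d=h^{-1/10}$, the probability of $G(J)^c$ is $O(h^n)$ for every $n$ if $J$ has bounded length. We call such quantities \emph{negligible}.

We now describe the law of $O_t$ given that $X^g$ has stayed positive. Let $\psi(x):=\sqrt{2\pi}\,x_+$, so that $\|\psi\|_1=1$ and $\|\psi\|_2^2=\pi$.

\begin{lemma}\label{lem:ground}
Let $g$ be a signed measure on $[0,L]$ with mass $1$ and total variation at most $K$. Put $A_t:=\{X^g>0\on[0,t]\}$, $p_t:=\Prob(A_t)$, and
\[
F_t(x):=\frac{\Prob(A_t\mid O_t=x)}{p_t},\qquad
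\tilde F_t(x):=\frac{\Prob(A_t\cap G([t-d,t])\mid O_t=x)}{p_t}.
\]
For every $\eps>0$, there are $t_\eps,h_\eps>0$ such that, for $t\ge t_\eps$, $h\le h_\eps$ and $F\in\{F_t,\tilde F_t\}$, we have $\|F\|_4\le C$, $\|F-\psi\|_2\le\eps$, and
\[
|F(x)-\psi(x)|\le\eps|x|+C_\eps r,\qquad|x|\le1.
\]
\end{lemma}

\begin{proof}
On $G([t-d,t])$, we have $|X^g_t-O_t|\le Kr$. Hence, for fixed $k$ and $h\to0$,
\[
p_k\to\Prob(O>0\on[0,k])=\pi^{-1}\arcsin e^{-k},
\]
uniformly in $g$. The covariance of $X^g$ is $e^{-|t|}(1+O(d))>0$. So Slepian's lemma gives, for fixed $k$ and small $h$,
\begin{equation}\label{eq:ratio}
p_{t-k}/p_t\le1/p_k\le4e^k,\qquad t\ge k.
\end{equation}
By the Markov property and reversibility, $F_t\le4eP_1F_{t-1}$. Nelson's inequality $\|P_1f\|_4\le\|f\|_2$ \cite{Nelson}, H\"older's inequality and $\|F_{t-1}\|_1=1$ yield $\|F_t\|_4\le4e\|F_{t-1}\|_4^{2/3}$. As $F_t\le4e$ for $t\le1$, we get $\|F_t\|_4\le(4e)^3$ for all $t\ge0$.

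Fix $k\ge2$, let $t\ge k+1$, and define
\[
\Phi(x):=\Prob(A_{t-k},\ O>0\on[t-k,t]\mid O_t=x)/p_t.
\]
The events that define $F_t$, $\tilde F_t$ and $\Phi$ coincide outside
\begin{equation}\label{eq:bad}
\Big(A_{t-k}\cap\Big\{\big|\min_{[t-k,t]}O\big|\le Kr\Big\}\Big)\cup\big(A_{t-k-1}\cap G([t-k-1,t])^c\big).
\end{equation}
By reflection, the bridge of $O$ from $y$ to $x$ in time $k$ stays positive with probability $1-\exp(-x_+y_+/\sinh k)$. Adding the function $\pm2Kr\cosh(s-k/2)$ to it gives the bridge with both endpoints moved by $\pm2Kr\cosh(k/2)$. So its minimum lies in $[-Kr,Kr]$ with probability at most $C_kr(1+|x|+|y|)$.

The same bound holds for the probability of $G([0,k+1])^c$ under the bridge of length $k+1$. Indeed, we may assume $|x|+|y|\le1/r$. Then the mean varies by at most $C_kd/r=o(r)$ in time $d$, and the probability is negligible. By \eqref{eq:bad} and \eqref{eq:ratio},
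\[
|F(x)-\Phi(x)|\le C_kr\sum_{j=k}^{k+1}\int F_{t-j}(y)(1+|x|+|y|)\,P_j(x,\mathrm dy).
\]
By the $L^4$ bound, the right side is at most $C_kr$ in $L^2$, and also uniformly on $[-1,1]$.

Let $f$ be the odd function that equals $F_{t-k}$ on $(0,\infty)$. By reflection, $\Phi=(p_{t-k}/p_t)\mathbf1_{(0,\infty)}P_kf$. Split $f$ into its linear Hermite component and a remainder $f_3$, which involves only degrees at least $3$. Then $\|P_{k-1}f_3\|_2\le Ce^{-3k}$. The Gaussian kernel of $P_1$ shows that $|P_1u(x)|\le C|x|\,\|u\|_2$ for odd $u$ and $|x|\le1$. With \eqref{eq:ratio}, we find a number $\lambda$ such that
\[
\|\Phi-\lambda\psi\|_2\le Ce^{-2k},\qquad|\Phi(x)-\lambda\psi(x)|\le Ce^{-2k}|x|\quad(|x|\le1).
\]
Both $F_t$ and $\psi$ have integral $1$, so $|\lambda-1|\le Ce^{-2k}+C_kr$. Now choose $k$ large and then $h$ small.
\end{proof}

For $g,g'\in\mathcal G_K$, the bound $e^{hs}-1\le2he^{s/2}$ gives
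\begin{equation}\label{eq:cov}
\E[X^g_tX^{g'}_0]=e^{-|t|}(1+O(h)),
\end{equation}
and this covariance is $K^2$-Lipschitz in $t$. For small $h$, the correlation functions of all $X^g$ therefore lie in one class $\mathcal C_{K'}$. Let $\vartheta_h(g)$ be the persistence exponent of $X^g$. The following lemma is the main step.

\begin{lemma}\label{lem:main}
As $h\to0$, uniformly in $g^0,g^1\in\mathcal G_K$,
\[
\vartheta_h(g^0)-\vartheta_h(g^1)=2\sqrt{h/\pi}\,\big(\beta(g^1)-\beta(g^0)\big)+o(\sqrt h)\,\|g^1-g^0\|+O(h^2).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: truncation.} Put $w:=\sqrt h$, and let $T\in[h^{-3},2h^{-3}]$ be a multiple of $w$. For $g\in\mathcal G_K$, let $\bar g\in\mathcal G_K$ be its image under $s\mapsto\min(s,L)$. This operation is a linear contraction for $\|\cdot\|$, and $\|g-\bar g\|\le2Ke^{-L/4}$. In particular, $\beta(g)-\beta(\bar g)$ is negligible.

By Jensen's inequality, $\sup_{[0,1]}|X^g-X^{\bar g}|/\|g-\bar g\|$ inherits Gaussian tails from $\sup_{[0,1]}|O|$. Hence $\sup_{[0,T]}|X^g-X^{\bar g}|\le1/(2T)$ outside an event of probability at most $e^{-T^2}$. Both parts of Lemma~\ref{lem:slepian}, with $A=A'$ and $S=1/h$, now give
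\[
T\vartheta_h(g)=-\ln\Prob(X^{\bar g}>0\on[0,T])+O(1/h).
\]
We may therefore assume that $g^0$ and $g^1$ are supported in $[0,L]$. Write $X^i:=X^{g^i}$ and $\Delta:=\|g^1-g^0\|$.

Fix a small $\eps>0$. From now on, $h$ is small depending on $\eps$. With $t_1:=t_\eps+1$, define
\[
E_a:=\{X^1>0\on[-t_1,a],\ X^0>0\on[a,T+t_1]\}.
\]
By \eqref{eq:cov} and Slepian's lemma, the constraints outside $[0,T]$ change $\ln\Prob(E_0)$ and $\ln\Prob(E_T)$ by $O_\eps(1)$. Thus
\begin{equation}\label{eq:telescope}
\vartheta_h(g^0)-\vartheta_h(g^1)=\frac1T\ln\frac{\Prob(E_T)}{\Prob(E_0)}+O(h^2).
\end{equation}

\emph{Step 2: one window.} Let $0\le a<b=a+w\le T$. Put $J:=[a-d,b]$, $x:=O_{a-d}$ and $y:=O_b$. The events
\[
A^-:=\{X^1>0\on[-t_1,a-d]\},\qquad A^+:=\{X^0>0\on[b+d,T+t_1]\}
\]
depend on $O$ only to the left and to the right of $J$, respectively. Lemma~\ref{lem:ground} applies to $A^-$. It applies to $A^+$ after reversing time and reflecting $g^0$ by $s\mapsto L-s$. Call the resulting functions $F^\pm$ and $\tilde F^\pm$, and put
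\[
Q:=\frac{\Prob\big(X^1>0\on[-t_1,a],\ X^0>0\on[b,T+t_1]\bigm|(O_s)_{s\in J}\big)}{\Prob(A^-)\Prob(A^+)}.
\]
If $x>Kr$ and $|O-x|\le r$ on $[a-2d,a]$, then $X^1>0$ on $[a-d,a]$. The analogous statement holds at $b$. So the Markov property gives
\begin{equation}\label{eq:sandwich}
\tilde F^-(x)\tilde F^+(y)\,\mathbf1_{G(J)\cap\{x,y>Kr\}}\le Q\le F^-(x)F^+(y).
\end{equation}
The minima $M^i:=\min_{[a,b]}X^i$ are determined by $(O_s)_{s\in J}$. Therefore
\[
\Prob(E_b)/\Prob(E_a)=q_1/q_0,\qquad q_i:=\E[Q;\,M^i>0].
\]
On $G(J)\cap\{\min_JO>Kr\}$ we have $M^0>0$. Since $|J|\to0$, the bounds \eqref{eq:sandwich} and the $L^2$ estimate of Lemma~\ref{lem:ground} show that
\begin{equation}\label{eq:q0}
q_0=\|\psi\|_2^2+O(\eps)=\pi+O(\eps).
\end{equation}

\emph{Step 3: the difference $q_1-q_0$.} We have $q_1-q_0=\E[QD]$ with $D:=\mathbf1_{\{M^1>0\}}-\mathbf1_{\{M^0>0\}}$. Write
\[
O_{a-d+ht}=x+\sqrt{2h}\,W_t,\qquad0\le t\le N:=|J|/h\sim h^{-1/2},
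\]
and put $U:=-\min W$, $V:=W_N-\min W$ and $m^i:=\min_{[L,N]}g^i*W$. Then $M^i=x+\sqrt{2h}\,m^i$. By Girsanov's theorem, the law of $(x,W)$ has the density
\begin{equation}\label{eq:girsanov}
\frac1{\sqrt{2\pi}}\exp\Big(-\frac{x^2+y^2}4+\frac{|J|}2-\frac14\int_JO_s^2\dd s\Big)
\end{equation}
with respect to the product of Lebesgue measure and Wiener measure. We denote Wiener expectation by $\E_0$.

The event $G:=G(J)\cap\{\sup_J|O-x|\le h^{1/5}\}$ depends only on $W$. Its complement has negligible probability, also under Wiener measure. By H\"older's inequality and the $L^4$ bound, $\E[Q;G^c]$ and $\E_0[UV|m^1-m^0|;G^c]$ are negligible as well.

On $G$ we have $|M^i-\min_JO|\le(K+1)r$. On $G\cap\{D\ne0\}$, it follows that $\min_JO=O(r)$, and hence
\[
\sup_J|O|\le3h^{1/5},\qquad x=\sqrt{2h}\,U+O(r),\qquad y=\sqrt{2h}\,V+O(r).
\]
On this event, \eqref{eq:girsanov} equals $(2\pi)^{-1/2}(1+o(1))$, while \eqref{eq:sandwich} and Lemma~\ref{lem:ground} give
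\[
Q=4\pi h\,UV(1+O(\eps))+O_\eps\big(r\sqrt h\,(U+V)+r^2\big).
\]
This includes the case $\min(x,y)\le Kr$, in which the last term absorbs the first.

For fixed $W$, the function $x\mapsto D$ equals the sign of $m^1-m^0$ on an interval of length $\sqrt{2h}\,|m^1-m^0|$ and vanishes elsewhere. On $G$, this length is at most $\Delta r$, because $g^1-g^0$ has mass $0$. We integrate over $x$ first and use $\E_0[U+V]\le C\sqrt N$. This yields
\begin{align}
q_1-q_0={}&4\sqrt\pi\,h^{3/2}\Big(\E_0[UV(m^1-m^0)]+O(\eps)\,\E_0[UV|m^1-m^0|]\Big)\notag\\
&+O_\eps(\Delta r^2h^{1/4})+O(h^4).\label{eq:difference}
\end{align}

\emph{Step 4: the Bessel process.} Under Wiener measure, the time $u$ of the minimum has the density $1/(\pi\sqrt{u(N-u)})$. Given $u$, the two parts of the path, seen from the minimum, are independent Brownian meanders \cite{Denisov}. A meander of length $u$ has the density $\sqrt{\pi u/2}/\Bes_u$ with respect to the law of $(\Bes_t)_{0\le t\le u}$ \cite{Imhof}. The weight $UV$ cancels the two random denominators. Also, $m^1-m^0$ is unchanged if a constant is added to $W$. Hence
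\[
\E_0[UV(m^1-m^0)]=\frac12\int_0^N\E\mu_u\dd u,
\]
where
\[
\mu_u:=\min_{[L-u,N-u]}g^1*\Bes-\min_{[L-u,N-u]}g^0*\Bes,
\]
and the same identity holds with absolute values.

We apply Lemma~\ref{lem:bessel}. The range $u<L$ contributes $O(\Delta LN^{1/10})=o(N)\Delta$. For $u\ge L$, the interval contains $0$, so $|\mu_u|\le\Delta\,\Xi(1+\Sigma)^{1/10}$. If moreover $\Sigma\le\min(u-L,N-u)$, both minima are global. By dominated convergence,
\[
\E_0[UV(m^1-m^0)]=\frac N2\big(\beta(g^1)-\beta(g^0)+o(1)\Delta\big),
\]
and $\E_0[UV|m^1-m^0|]\le CN\Delta$.

Now $hN\sim w$ and $r^2h^{1/4}=h^{21/20}=o(w\sqrt h)$, and $|\beta(g^1)-\beta(g^0)|\le C\Delta$. So \eqref{eq:q0} and \eqref{eq:difference} give, uniformly in $a$,
\[
\ln\frac{\Prob(E_{a+w})}{\Prob(E_a)}=2w\sqrt{h/\pi}\,\big(\beta(g^1)-\beta(g^0)+O(\eps)\Delta\big)+O(h^4).
\]
We sum over the $T/w$ windows and insert the result into \eqref{eq:telescope}. As $\eps$ was arbitrary, the lemma follows.
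\end{proof}

It remains to find the kernels of our processes. The Lamperti transforms of $B^H$ and $I^H$ have spectral densities proportional to
\begin{equation}\label{eq:spectrum}
\frac{\cosh\pi\lambda}{(\sinh^2\pi\lambda+\sin^2\pi h)\,|\Gamma(1+\kappa+i\lambda)|^2},\qquad h=\min(H,1-H),
\end{equation}
with $\kappa=H$ and $\kappa=1+H$, respectively \cite[Lemma~1.1]{M25}.

\begin{lemma}\label{lem:kernel}
For complex $h,\kappa$ with $|h|<1/4$ and $\operatorname{Re}\kappa>1/2$, there is a function $g_{h,\kappa}$ on $(0,\infty)$ with integral $1$ whose Laplace transform is proportional to
\[
\frac{\Gamma(1+h+z)\,\Gamma(1-h+z)}{\Gamma(1/2+z)\,\Gamma(1+\kappa+z)}.
\]
The map $(h,\kappa)\mapsto g_{h,\kappa}\in L^1(e^{s/2}\mathrm ds)$ is holomorphic and even in $h$. For real $\kappa$, $h>0$ and $g=g_{h,\kappa}$, the process $(X^g_{h\tau})_{\tau\in\R}$ has a spectral density proportional to \eqref{eq:spectrum}.
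\end{lemma}

\begin{proof}
With $(\cdot)_n$ the rising factorial, consider
\[
\frac1{\Gamma(\kappa-1/2)}\sum_{n\ge0}\frac{(h-1/2)_n(\kappa+h)_n}{(\kappa-1/2)_n\,n!}\,e^{-(1+h)s}(1-e^{-s})^{n+\kappa-3/2}.
\]
The $n$th term has norm $O(n^{\operatorname{Re}h-3/2})$ in $L^1(e^{s/2}\mathrm ds)$, locally uniformly in $(h,\kappa)$. So the sum is holomorphic. Termwise integration gives the Laplace transform
\[
\frac{\Gamma(1+h+z)}{\Gamma(\frac12+h+\kappa+z)}\,{}_2F_1\big(h-\tfrac12,\kappa+h;\tfrac12+h+\kappa+z;1\big),
\]
which is the stated quotient by Gauss's summation formula. We divide by its nonzero value at $z=0$. The transform is even in $h$, and hence so is $g_{h,\kappa}$.

The spectral density of $(X^g_{h\tau})$ is proportional to the squared modulus of the transform at $z=i\lambda$, divided by $h^2+\lambda^2$. The reflection formula for $\Gamma$ turns this into \eqref{eq:spectrum}.
\end{proof}

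\begin{proof}[Proof of Theorem~\ref{thm:I}]
Let $h=\min(H,1-H)$ be small. By Lemma~\ref{lem:kernel}, all kernels used below lie in one set $\mathcal G_K$. Since $B^{1-h}$ has exponent $h$, we have
\[
\vartheta_h(g_{h,1-h})=1,\qquad\vartheta_h(g_{h,1+H})=\theta_I(H)/h.
\]
Put $\Psi(\kappa):=\beta(g_{0,\kappa})$, and let $\dot g$ be the derivative of $g_{0,\kappa}$ at $\kappa=1$. By Lemmas~\ref{lem:bessel} and~\ref{lem:kernel}, locally uniformly in $\kappa$,
\[
\beta(g_{h,\kappa})=\Psi(\kappa)+O(h^2),\qquad\Psi(1+\delta)=\beta(g_{0,1}+\delta\dot g)+O(\delta^2).
\]
Since $\beta$ is concave and Lipschitz, $\Psi$ is continuous and has finite one-sided derivatives $\Psi'_-(1)\ge\Psi'_+(1)$.

We apply Lemma~\ref{lem:main} three times, always with $g^0=g_{h,1-h}$. The choice $g^1=\delta_0$ has $\vartheta_h(\delta_0)=1$ and $\beta(\delta_0)=0$. It shows that $\Psi(1)=0$.

\medskip
\emph{The case $H\to1$.} The choice $g^1=g_{h,2-h}$ gives
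\[
1-\theta_I(H)/h=2\sqrt{h/\pi}\,\big(\Psi(2)+o(1)\big).
\]

\emph{The case $H\to0$.} For $g^1=g_{h,1+h}$, we have $\|g^1-g^0\|=O(h)$. Therefore
\[
1-\theta_I(H)/h=2\sqrt{h/\pi}\,\big(\Psi(1+h)-\Psi(1-h)\big)+o(h^{3/2}).
\]
These are the expansions in (a), with
\begin{equation}\label{eq:constants}
c_0=\frac2{\sqrt\pi}\big(\Psi'_-(1)+\Psi'_+(1)\big),\qquad c_1=\frac2{\sqrt\pi}\,\Psi(2).
\end{equation}

\emph{Positivity of the constants.} For $\delta\in(0,1]$, consider the probability density
\[
\nu_\delta(s):=\delta(1+\delta)e^{-2s}(1-e^{-s})^{\delta-1}\ge\tfrac\delta2\,\nu_1(s),\qquad s>0.
\]
Laplace transforms show that $g_{0,1+\delta}=\nu_\delta*g_{0,1}$. The process $Y:=g_{0,1}*\Bes-\min(g_{0,1}*\Bes)$ is nonnegative, so
\[
\Psi(1+\delta)=\E\min(\nu_\delta*Y)\ge\tfrac\delta2\,\E\min(\nu_1*Y)=\tfrac\delta2\,\Psi(2).
\]
By Lemma~\ref{lem:bessel}, $Y>0$ outside $[-\Sigma,\Sigma]$, and $\nu_1*Y$ attains its minimum. This minimum is therefore strictly positive. Hence $\Psi'_+(1)\ge\Psi(2)/2>0$, and $c_0\ge c_1>0$. This proves (a).

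\medskip
\emph{Part (b).} Fix $H\le1/2$. By \eqref{eq:rho} and \eqref{eq:series}, $|\rho_H'(\tau)|\le C\min(\tau,1)e^{-H\tau}$. For $S\ge2$ and $0\le\eta\le1/S$, it follows that
\begin{equation}\label{eq:dilation}
|\rho_H((1\pm\eta)\tau)-\rho_H(\tau)|\le C\eta S\,\omega_H(\tau),\qquad0\le\tau\le S.
\end{equation}
Now let $H<1/2$ and $\eta:=S^{-2}$. For large $S$, Lemma~\ref{lem:gap} and \eqref{eq:dilation} give $\rho_H((1-\eta)\,\cdot)\le\rho_{1-H}$ on $[0,S]$. Both functions lie in a class $\mathcal C_K$ that does not depend on $S$. By Lemma~\ref{lem:slepian}(b),
\[
\theta_I(1-H)\le(1-S^{-2})\,\theta_I(H)+CS^{-9}.
\]
Since $\theta_I(H)\ge H/2$, the right side is smaller than $\theta_I(H)$ for large $S$.

\medskip
\emph{Part (c).} Near $0$ and $1$, the claim follows from (a). For the point $1/2$, divide the inequality of Lemma~\ref{lem:gap} by $1-2H$ and let $H\to1/2$. This gives $\partial_H\rho_H\ge\frac3{64}\omega_{1/2}$ at $H=1/2$. Moreover,
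\[
|\partial_H^2\rho_H(\tau)|\le C\tau^2e^{-\min(H,1-H)\tau},\qquad H\in[1/4,3/4],
\]
by \eqref{eq:rho} for $\tau\le1$ and by \eqref{eq:series} for $\tau\ge1$. For small $\delta>0$, put $S:=\delta^{-1/4}$ and $\eta:=\delta^{3/2}$. Taylor's formula shows that
\[
\pm(\rho_{1/2\pm\delta}-\rho_{1/2})\ge\big(\tfrac3{64}\delta-C\delta^{3/2}\big)\,\omega_{1/2}\quad\on[0,S].
\]
As $\eta S=o(\delta)$, \eqref{eq:dilation} yields $\rho_{1/2}((1-\eta)\,\cdot)\le\rho_{1/2+\delta}$ and $\rho_{1/2-\delta}\le\rho_{1/2}((1+\eta)\,\cdot)$ on $[0,S]$. By Lemma~\ref{lem:slepian}(b) and $\theta_I(1/2)=1/4$,
\[
\theta_I(\tfrac12+\delta)\le\frac{1-\delta^{3/2}}4+C\delta^{9/4},\qquad
\theta_I(\tfrac12-\delta)\ge\frac{1+\delta^{3/2}}4-C\delta^{9/4}.
\]
At both points $H(1-H)=1/4-\delta^2$, so (c) follows.
\end{proof}

\section{Proofs for the Riemann-Liouville process}\label{sec:R}

Throughout this section, $H$ is small. The Lamperti transform of $R^H$ has the law of
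\[
Z_\tau:=\int_{-\infty}^\tau k(\tau-u)\dd W_u,\qquad k(s):=e^{-s/2}(1-e^{-s})^{H-1/2},
\]
where $W$ is a two-sided Brownian motion. Its covariance $\gamma(\tau)=\int_0^\infty k(s)k(s+\tau)\dd s$ is positive, decreasing and convex on $[0,\infty)$, because $k$ has these properties. Further,
\[
\gamma(0)=\frac1{2H},\qquad2\int_0^\infty\gamma=\sigma^2,\qquad
\sigma:=\int_0^\infty k=\frac{\Gamma(\frac12)\Gamma(\frac12+H)}{\Gamma(1+H)}=\pi+O(H).
\]

\begin{lemma}\label{lem:local}
There is $K\ge1$ such that, for small $H$ and $\tau\in[0,1]$,
\[
(\tau/K)^{2H}\le1-2H\gamma(\tau)\le(K\tau)^{2H}.
\]
\end{lemma}

\begin{proof}
With $u:=e^\tau-1$, the substitution $y=1-e^{-s}$ gives
\[
\gamma(\tau)=e^{-H\tau}\int_0^1y^{H-1/2}(y+u)^{H-1/2}\dd y.
\]
Replacing $y^{H-1/2}$ by $(y+u)^{H-1/2}$ changes the integral by at most
\[
u^{2H}\int_0^\infty\big(y^{H-1/2}-(y+1)^{H-1/2}\big)(y+1)^{H-1/2}\dd y\le Cu^{2H}.
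\]
Hence $2H\gamma(\tau)=e^{H\tau}-\tau^{2H}(1+O(H))=1-\tau^{2H}(1+O(H))$, uniformly in $\tau\in[0,1]$. This is the claim.
\end{proof}

We will compare $Z$ with a process on the binary tree. Put $q:=2^{-H}$. Attach independent $\mathcal N(0,(1-q^2)/(2H))$ variables $\xi_v$ to the finite binary words $v$, and define
\[
Y_v:=\sum_{j=1}^nq^{j-1}\xi_{v_1\ldots v_j}\quad(v\in\{0,1\}^n),\qquad M_n:=\max_{v\in\{0,1\}^n}Y_v,
\]
with $M_0:=0$. If the longest common prefix of $v$ and $v'$ has length $j$, then $\E[Y_vY_{v'}]=(1-q^{2j})/(2H)$. Let
\[
m(y):=\frac{\sqrt2}H+\frac y{\sqrt2\,H^{1/3}}.
\]

\begin{lemma}\label{lem:tree}
Let $\eps\in(0,1)$. For all sufficiently small $H$,
\begin{itemize}
\item[(a)] $\Prob(M_n>m(-\alpha_1+2\eps))\le1/2$ for all $n$;
\item[(b)] $\Prob(M_n\ge m(-\alpha_1-2\eps)-1)\ge H$ for $n=\lceil H^{-2}\rceil$.
\end{itemize}
\end{lemma}

\begin{proof}
The diffusion $D_s:=e^{Hs}(x-\int_0^se^{-Hu}\dd W_u)$ starts at $x$ and has the generator $\mathcal L=\frac12\partial_x^2+Hx\partial_x$. Let it split into two independent particles at the times $0,\ln2,2\ln2,\ldots$ The positions reached at time $n\ln2$ have the joint law of $(q^{-n}(x-Y_v))_v$.

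Suppose that $V''(y)=(y+\delta)V(y)$, and define $\phi(m(y)):=e^{-Hm(y)^2/2}V(y)$. Since $H^2m(y)^2=2+2H^{2/3}y+H^{4/3}y^2/2$, differentiation gives
\begin{equation}\label{eq:airy}
(\mathcal L+1)\phi=\big(\delta H^{2/3}-H/2-H^{4/3}y^2/4\big)\,\phi.
\end{equation}

(a) Take $V=\Ai$, $\delta=0$ and $x_i:=m(-\alpha_1+i\eps)$ for $i=1,2$. On $[x_1,\infty)$, we have $\phi>0$ and $(\mathcal L+1)\phi\le0$. Start $D$ at $x_2$, and let $\tau$ be its hitting time of $x_1>0$. Then $e^s\phi(D_s)$, stopped at $\tau$, is a nonnegative supermartingale. If $M_n>x_2$, some particle has hit $x_1$. There are at most $2e^s$ particles at time $s$. A union bound over the edges of the tree gives
\[
\Prob(M_n>x_2)\le2\,\E[e^\tau;\tau<\infty]\le\frac{2\phi(x_2)}{\phi(x_1)}\le C_\eps e^{-(\eps+o(1))H^{-1/3}},
\]
which tends to $0$.

(b) Take $V(y)=\Ai(y+\eps)-\eta\Bi(y+\eps)$, where $\Bi$ is the second Airy function, so that $\delta=\eps$. Choose $\eta=\eta(\eps)>0$ so small that $V(0)>0>V(-\alpha_1-2\eps)$. Since $\Bi(y)\to\infty$ as $y\to\infty$, the component $(y_1,y_2)$ of $\{V>0\}$ that contains $0$ is bounded. Also, $y_1>-\alpha_1-2\eps$.

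Set $\phi:=0$ outside $(m(y_1),m(y_2))$, and scale $\phi$ to have maximum $H$. By \eqref{eq:airy}, $(\mathcal L+1-H)\phi\ge0$ inside this interval for small $H$. Optional stopping at the exit time gives
\[
\E_x\phi(D_{\ln2})\ge2^{H-1}\phi(x),\qquad x\in\R.
\]
The functions $u_n(x):=\Prob(M_n+q^nm(y_2)\ge x)$ satisfy $u_0\ge\phi$ and
\[
u_{n+1}(x)=\Theta\big(\E_xu_n(D_{\ln2})\big),\qquad\Theta(u):=2u-u^2.
\]
The function $\Theta$ increases on $[0,1]$, and $\Theta(2^{H-1}\phi)\ge2^H(1-H/2)\phi\ge\phi$. So $u_n\ge\phi$ for all $n$. We evaluate this at the maximum point of $\phi$ and note that $q^nm(y_2)\le1$ for $n=\lceil H^{-2}\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:R}]
Fix $\eps\in(0,1)$ and put $m_\pm:=m(-\alpha_1\pm2\eps)\pm1$. For a binary word $v$, let $t_v:=\sum_jv_j2^{-j}$.

\medskip
\emph{The upper bound.} If $v,v'\in\{0,1\}^n$ have a common prefix of length $j$, then $|t_v-t_{v'}|\le2^{-j}$. By Lemma~\ref{lem:local}, the covariances of $(Z_{t_v/K})_v$ dominate those of $(Y_v)_v$. To make the variances equal, add independent $\mathcal N(0,q^{2n}/(2H))$ variables to the $Y_v$. Their maximum tends to $0$ in probability as $n\to\infty$. Slepian's lemma and Lemma~\ref{lem:tree}(a) give $\Prob(Z\le m_+\on[0,1/K])\ge1/2$, and hence
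\[
\Prob(Z\le m_+\on[0,T])\ge2^{-\lceil KT\rceil}.
\]
The function $f:=(k*\mathbf1_{[-\sqrt T,T]})/\int_0^{\sqrt T}k$ is at least $1$ on $[0,T]$, and $\|f\|_{\mathcal H}^2\le(1+o(1))T/\sigma^2$ as $T\to\infty$. Applying \eqref{eq:shift} to $(m_++1)f$, we get
\begin{equation}\label{eq:upper}
\sqrt{\theta_R(H)}\le\frac{m_++1}{\sqrt2\,\sigma}+\sqrt{K\ln2}.
\end{equation}

\emph{The lower bound.} Let $n:=\lceil H^{-2}\rceil$ and $\ell:=\lceil\log_2n\rceil+1$. Call $v\in\{0,1\}^n$ \emph{good} if it contains no $\ell$ consecutive zeros. At least half of all words are good. By the symmetry of the tree, the word at which $M_n$ is attained is uniform and independent of $M_n$. So the maximum $M^*$ over the good words satisfies
\begin{equation}\label{eq:good}
\Prob(M^*\ge m_-)\ge H/2
\end{equation}
by Lemma~\ref{lem:tree}(b). If two distinct good words have a longest common prefix of length $j$, then
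\begin{equation}\label{eq:separated}
|t_v-t_{v'}|\ge2^{-j-\ell-1}\ge cH^22^{-j}.
\end{equation}
Indeed, the larger word has a digit $1$ among the $\ell$ places after place $j+1$, unless $n<j+\ell+1$, in which case the bound is trivial.

Put $\delta:=H^4$ and $\lambda:=H^{9H}$, and define
\[
\gamma_0:=\frac{1-\lambda^2(1-q^{2n})}{2H},\qquad\gamma_j:=\gamma((2j-1)\delta)\quad(j\ge1).
\]
We have $\gamma_0\sim9\ln(1/H)$ and, by Lemma~\ref{lem:local}, $\gamma_1\sim4\ln(1/H)$. So $(\gamma_j)_{j\ge0}$ is convex and decreases to $0$. By P\'olya's criterion, it is the covariance of a stationary Gaussian sequence $(\zeta_i)$. Let $Y^i$ be independent copies of $Y$, independent of $(\zeta_i)$. We compare
\[
Z_{2i\delta+\delta t_v}\quad\text{with}\quad\zeta_i+\lambda Y^i_v,\qquad0\le i<N,\ v\text{ good}.
\]
The variances are equal. For different values of $i$, the second family has the larger covariances, because $\gamma$ decreases. The same is true for equal values of $i$, since \eqref{eq:separated} and Lemma~\ref{lem:local} give
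\[
\lambda^2\Var(Y_v-Y_{v'})\le\frac{(H^92^{-j})^{2H}}H\le\Var(Z_{\delta t_v}-Z_{\delta t_{v'}}).
\]

The function $G(z):=\Prob(z+\lambda M^*<0)$ is nonincreasing. It is log-concave by Pr\'ekopa's theorem, because $M^*$ is a convex function of a Gaussian vector. Let $\bar\zeta$ be the average of $\zeta_0,\ldots,\zeta_{N-1}$. By Slepian's lemma, log-concavity and \eqref{eq:good},
\begin{align*}
\Prob(Z<0\on[0,2N\delta])&\le\E\prod_iG(\zeta_i)\le\E\big[G(\bar\zeta)^N\big]\\
&\le e^{-NH/2}+\Prob(\bar\zeta<-\lambda m_-).
\end{align*}
Since $\gamma$ decreases,
\[
2N\delta\Var\bar\zeta\le2\delta\Big(\gamma_0+2\sum_{j\ge1}\gamma_j\Big)\le6\delta\gamma(0)+\sigma^2=3H^3+\sigma^2.
\]
Letting $N\to\infty$, we obtain
\begin{equation}\label{eq:lower}
\theta_R(H)\ge\min\Big\{\frac1{4H^3},\ \frac{\lambda^2m_-^2}{2(\sigma^2+3H^3)}\Big\}.
\end{equation}

Finally, $\sigma=\pi+O(H)$ and $\lambda=1+O(H\ln(1/H))$. As $\eps$ was arbitrary, \eqref{eq:upper} and \eqref{eq:lower} give
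\[
\sqrt{\theta_R(H)}=\frac1{\pi H}-\frac{\alpha_1+o(1)}{2\pi H^{1/3}}.
\]
Squaring proves the theorem.
\end{proof}

\end{document}
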